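# A short proof of the pinning theorem for subcritical percolation with a line of defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedli, Ioffe and Velenik determined how a line of modified edges changes the correlation length of subcritical Bernoulli percolation. We reprove both of their main theorems in full, without coarse-graining, cone points, an effective random walk or random-walk pinning estimates. The critical behaviour follows from a two-sided differential inequality. The mass gap in the pinned phase follows from the BK inequality, applied to a subadditive statistic of the cluster. The same tools give the critical behaviour in dimensions $d\ge4$, which was left open.

## 1. Introduction

Fix $d\ge2$ and $0<p<p_c(\mathbb Z^d)$. Under $\mathbb P_s$ the nearest-neighbour edges of $\mathbb Z^d$ are open independently, with probability $s$ on the axis $\mathbb Ze_1$ and with probability $p$ elsewhere. (Our $s$ is the $p'$ of [FIV].) We identify an integer $n$ with the vertex $ne_1$ and put

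$$\tau_s(x,y)=\mathbb P_s(x\leftrightarrow y),\qquad G_s(n)=\tau_s(0,n),\qquad \xi(s)=-\lim_{n\to\infty}\frac1n\log G_s(n),\qquad m=\xi(p).$$

**Theorem 1** (Friedli–Ioffe–Velenik [FIV, Theorems 1.1 and 1.4]).

1. *The limit $\xi(s)$ exists for all $s\in[0,1]$. The function $\xi$ is Lipschitz and nonincreasing on $[0,1]$, and positive on $[0,1)$.*
2. *There is $s_c\in[p,1)$ such that $\xi(s)=m$ for $s\le s_c$ and $\xi(s)<m$ for $s>s_c$. On $(s_c,1)$, $\xi$ is real analytic and strictly decreasing.*
3. *If $d=2,3$, then $s_c=p$, and there are $c,C>0$ such that, as $s\downarrow p$,*
$$c(s-p)^2\le m-\xi(s)\le C(s-p)^2\qquad(d=2),$$
$$e^{-C/(s-p)}\le m-\xi(s)\le e^{-c/(s-p)}\qquad(d=3).$$
4. *If $d\ge4$, then $p<s_c<1$.*
5. *For every $s>s_c$, the sequence $e^{\xi(s)n}G_s(n)$ has a positive finite limit as $n\to\infty$.*

### Previous proofs

The proof in [FIV] starts from Ornstein–Zernike theory in all directions [CI], the sharp triangle inequality, and the representation of a long cluster as a directed random walk [CIV]. Items 3 and 4 are reduced to pinning estimates for that walk. The lower bounds also need an energy–entropy argument on cone points of open paths. Item 5 and analyticity rest on a further coarse-graining of the connecting path, a control of its branches, and surgery in linearly many blocks.

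Ott and Velenik [OV] extended this approach to random-cluster models with $q\ge1$. I know of no other proof.

### What is new

We replace that machinery by two short arguments.

* The generating function $\chi_s(t)=\sum_nG_s(n)e^{tn}$ satisfies $\partial_s\chi\asymp\chi^2$. Integrating gives Lipschitz continuity and items 3 and 4 (Sections 3 and 5).
* The number of hyperplanes $\{x_1=k\}$ in which a graph has a vertex off the axis is increasing and subadditive. The BK inequality then improves a soft $o(1)$ estimate to the exponential mass gap, which gives item 5 and analyticity (Section 6).

The only surgery is the addition of a fixed cap at each end of a cluster.

The method also gives the following result. The question is problem (P1)(a) of [FIV], and the answer is the one conjectured for Potts models in [OV, Section 1.3]. It is proved in Section 7, which is not needed for Theorem 1.

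**Theorem 2.** *As $\varepsilon\downarrow0$,*

$$m-\xi(s_c+\varepsilon)\asymp\begin{cases}\varepsilon^2,&d=4,\\ \varepsilon/\log(1/\varepsilon),&d=5,\\ \varepsilon,&d\ge6.\end{cases}$$

### Inputs and credit

We use the Harris and BK inequalities, Russo's formula [Gr, Chapter 2] and the discrete renewal theorem [Fe, Chapter XIII]. Beyond these textbook tools we use two facts about *homogeneous* percolation. Here $|\cdot|$ is the sup norm.

* **(Exp)** [Me, AB] $\mathbb P_p(0\leftrightarrow\{x:|x|=R\})\le Ce^{-cR}$.
* **(OZ)** [CCC, Theorem 6.2] $G_p(n)\asymp n^{-(d-1)/2}e^{-mn}$ for $n\ge1$.

Both follow from the input quoted as (1.5) in [FIV]. Items 1, 2 and 5 do not use (OZ). No result of [FIV] or [OV] is assumed.

Several ingredients adapt known ideas. Lemma 3 is a finite-size criterion in the style of Hammersley and Simon [Ha, Si]. Proposition 4 and the tree-graph bound (4.4) follow Aizenman and Newman [AN]; see [Hu] for tilted susceptibilities. Irreducible bridges go back to Kesten [Ke] and were used for percolation in [CCC]. The reflection argument for (2.2) is from [OV]. The use of Russo's formula for the lower bounds, and the deductions from the mass gap at the end of Section 6, are as in [FIV].

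**Notation.** Write $x=(x_1,x^\perp)$, $H_k=\{x:x_1=k\}$ and $\hat f(t)=\sum_nf(n)e^{tn}$. The open cluster of $0$, viewed as a graph, is $\mathcal C$. Positive constants $c,C$ may depend on $d,p$ and may change from line to line. We drop the subscript $s$ when it is clear.

## 2. Elementary properties

Harris' inequality gives

$$\tau(x,z)\ge\tau(x,y)\,\tau(y,z).\tag{2.1}$$

So $G$ is supermultiplicative, and $G(1)\ge p^3$. By Fekete's lemma, $\xi(s)$ exists and is finite. It is nonincreasing by monotone coupling. Also $\xi(1)=0$, and $m>0$ by (Exp).

For all $x,y\in\mathbb Z^d$,

$$\tau_s(x,y)\le e^{-\xi(s)|x_1-y_1|}.\tag{2.2}$$

Indeed, suppose $\ell=y_1-x_1>0$. Reflection in $H_{y_1}$ and (2.1) give $\tau(x,x+2\ell e_1)\ge\tau(x,y)^2$. Hence $G(2k\ell)\ge\tau(0,x)^2\tau(x,y)^{2k}$. Take $2k$-th roots and let $k\to\infty$.

**The function $\xi$ equals $m$ on $[0,p]$.** Let $q$ be the $\mathbb P_p$-probability that $0\leftrightarrow n$ inside $[-R,R]^d$. The translates of this box by $(R+1)e_2+jne_1$, $j\in\mathbb Z$, avoid the axis. So (2.1) gives $G_0(kn)\ge p^{2R+2}q^k$, whence $\xi(0)\le-\frac1n\log q$. Letting $R\to\infty$ and then $n\to\infty$ gives $\xi(0)\le m$. The claim follows by monotonicity.

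**Jumps.** A *jump* is an open path between two distinct axis vertices that contains no other axis vertex. Let $J(j)$ be the probability that there is a jump from $0$ to $j$. For $j\ge2$ a jump uses no axis edge, so $J(j)\le G_p(j)$. Since $G_p(1)\ge p$, for every $s$ we have

$$J(j)\le G_p(j)/p\le e^{-mj}/p\qquad(j\ge1).\tag{2.3}$$

If $0\le L<n$, an open self-avoiding path from $0$ to $n$ contains a jump from some $x\le L$ to some $y>L$. By BK,

$$G(n)\le\sum_{x\le L<y}G(x)\,J(y-x)\,G(n-y).\tag{2.4}$$

Inequalities of this form turn decay into exponential decay.

**Lemma 3.** *Let $w:\mathbb Z\to[0,\infty)$ be bounded, with $w(n)\to0$ as $n\to+\infty$. Suppose that for some $c,C>0$ and all $0\le L<n$,*

$$w(n)\le C\sum_{x\le L<y}w(x)\,e^{-c(y-x)}\,w(n-y).$$

*Then $w(n)$ decays exponentially as $n\to+\infty$.*

*Proof.* The hypothesis says that $w(n)\le\sum_{y>L}\kappa_L(y)w(n-y)$, where

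$$\kappa_L(y)=Ce^{-c(y-L)}\sum_{j\ge0}e^{-cj}w(L-j).$$

By dominated convergence, $\sum_{y>L}\kappa_L(y)<1$ for some $L$. Fix this $L$, and then $\nu>0$ with $\sum_{y>L}\kappa_L(y)e^{\nu y}\le1$. The number $M=\sup_{n\le L}e^{\nu n}w(n)$ is finite. Induction on $n>L$ gives $w(n)\le Me^{-\nu n}$. ∎

**Positivity of $\xi(s)$ for $s<1$.** We have $1-J(1)\ge(1-s)(1-e^{-m})>0$, and $J(j)\le e^{-mj}$ for $j\ge2$. By Harris' inequality, the probability that no jump joins $(-\infty,0]$ to $[1,\infty)$ is at least $\prod_{j\ge1}(1-J(j))^j>0$.

The shift along the axis is ergodic. So almost surely there is $L\ge0$ such that no jump joins $(-\infty,L]$ to $[L+1,\infty)$. Therefore $G(n)\to0$. Now (2.3), (2.4) and Lemma 3 give $\xi(s)>0$.

## 3. The upper differential inequality: items 1 and 4

For $0\le t\le m$ let

$$\chi_s(t)=\sum_{n\in\mathbb Z}G_s(n)e^{tn}\in[1,\infty].$$

This is nondecreasing in $s$ and, since $G_s$ is even, in $t$. It is finite and continuous for $t<\xi(s)$, and infinite for $t>\xi(s)$. We set $1/\infty=0$.

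**Proposition 4.** *For $0\le t\le m$, the function $s\mapsto1/\chi_s(t)$ is $2e^m$-Lipschitz on $[0,1]$.*

*Proof.* Define $G^M$ and $\chi^M$ using only open paths of at most $M$ edges. They are polynomials in $s$. If the axis edge $\{k,k+1\}$ is pivotal for the existence of such a path from $0$ to $n$, then disjoint such paths join $0$ to one of its ends and the other end to $n$. Russo's formula and BK give

$$\partial_sG^M(n)\le\sum_{k\in\mathbb Z}G^M(k)\big[G^M(n-k-1)+G^M(n-k+1)\big].$$

Thus $0\le\partial_s\chi^M\le2e^m(\chi^M)^2$, so $1/\chi^M$ is $2e^m$-Lipschitz. Let $M\to\infty$. ∎

Suppose $\xi(s)<\xi(r)$. Apply the proposition with $t>\xi(s)$, where $1/\chi_s(t)=0$, and let $t\downarrow\xi(s)$. This gives

$$\frac1{\chi_r(\xi(s))}\le2e^m(s-r).\tag{3.1}$$

Put $u=\xi(r)-\xi(s)\in(0,m]$. By (2.2), $\chi_r(\xi(s))\le2/(1-e^{-u})\le C/u$. Hence $u\le C(s-r)$, which completes **item 1**.

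Since $\xi$ is continuous and $\xi(1)=0<m$, the number $s_c=\max\{s:\xi(s)=m\}$ exists and lies in $[p,1)$. This is the first assertion of item 2.

If $d\ge4$, then $\chi_p(m)<\infty$ by (OZ). By (3.1) with $r=p$, every $s>s_c$ satisfies $s-p\ge1/(2e^m\chi_p(m))$. This proves **item 4**.

## 4. Bridges and caps

Fix any $\bar s\in(s_c,1)$. From now on $p\le s\le\bar s$, and constants may also depend on $\bar s$. There is $a>0$ such that

$$\tau_s(x,y)\le Ce^{-8a|x-y|}\qquad(x,y\in\mathbb Z^d).\tag{4.1}$$

If $|x-y|=|x_1-y_1|$, this follows from (2.2) and $\xi(\bar s)>0$. Otherwise one of $x,y$ is at distance at least $|x-y|/2$ from the axis. A path from that point to the other reaches distance $\lfloor|x-y|/2\rfloor$ before using any axis edge, so (Exp) applies. In particular, $\mathcal C$ is almost surely finite, and $8a\le\xi(s)$.

### Bridges

An *animal* is a finite connected subgraph $A$ of $\mathbb Z^d$. The probability that it is an open cluster is

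$$\pi(A)=\prod_{e\in A}p_e\prod_{e\in\partial A}(1-p_e).$$

Here $p_e\in\{p,s\}$ is the parameter of $e$, and $\partial A$ is the set of edges not in $A$ with an end in $A$. Put $\pi_0=\pi(\{0\})=(1-s)^2(1-p)^{2d-2}$, and call $\pi(A)/\pi_0$ the *weight* of $A$.

An integer $k$ is a *break* of $A$ if $ke_1$ is the only vertex of $A$ in $H_k$. If moreover $A\subset\{x_1\ge k\}$, we say that $A$ *starts* at $k$. If instead $A\subset\{x_1\le k\}$, it *ends* at $k$.

The animals with a break at $k$ are exactly the unions $A^-\cup A^+$ of an animal ending at $k$ and an animal starting at $k$. The only edges touching both pieces are those at $ke_1$, and inspecting them gives $\pi(A^-\cup A^+)=\pi(A^-)\pi(A^+)/\pi_0$. Thus *weights multiply at breaks*.

A *bridge* of length $n\ge0$ is an animal that starts at $0$ and ends at $n$. Let $b(n)$ be the total weight of these bridges, so that $b(0)=1$ and $\pi_0b(n)\le G(n)$. For $n\ge1$, let $f(n)$ be the total weight of those with no break in $(0,n)$. Those with exactly $i$ breaks in $(0,n)$ have total weight $f^{*(i+1)}(n)$, where $*$ denotes convolution. Therefore

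$$\hat b(t)=\sum_{i\ge0}\hat f(t)^i\qquad\text{and}\qquad\hat f(\xi(s))\le1.\tag{4.2}$$

The inequality follows by monotone convergence, because $\hat b(t)<\infty$ for $t<\xi(s)$.

### From clusters to bridges

Let $n\ge0$. On the event $\{0\leftrightarrow n\}$, let $B$ be the number of breaks of $\mathcal C$ in $(0,n)$, and define the *overhang*

$$\rho=\max\Big(\{|z|:z\in\mathcal C,\ z_1\le0\}\cup\{|z-ne_1|:z\in\mathcal C,\ z_1\ge n\}\Big).$$

**Lemma 5 (caps).** *For integers $n,i\ge0$ and $R\ge1$,*

$$\mathbb P_s(0\leftrightarrow n,\ \rho\le R,\ B=i)\le C_R\,f^{*(i+1)}(n+2R+2).$$

*Proof.* Let $A$ be a possible value of $\mathcal C$ on this event. Add to it all vertices and edges of the boxes

$$[-R,0]\times[-R,R]^{d-1}\qquad\text{and}\qquad[n,n+R]\times[-R,R]^{d-1},$$

and the axis edges $\{-R-1,-R\}$ and $\{n+R,n+R+1\}$. The resulting animal $A'$ starts at $-R-1$, ends at $n+R+1$, and has exactly $i$ breaks in between.

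The number of edges touching the added set is bounded in terms of $R$. So $\pi(A)\le C_R\pi(A')$, and the map $A\mapsto A'$ is at most $C_R$-to-one. ∎

**Lemma 6 (overhangs).** *For $n,R\ge0$ and $0\le t\le\xi(s)$,*

$$e^{tn}\,\mathbb P_s(0\leftrightarrow n,\ \rho\ge R)\le Ce^{-aR}\sum_{v\in\mathbb Z^d}e^{-2a|v|}\,\tau(v,n)e^{t(n-v_1)}\le Ce^{-aR}.\tag{4.3}$$

*Proof.* If $0,n,z$ are connected, some vertex $v$ is joined to them by three edge-disjoint open paths. By BK,

$$\mathbb P_s(0\leftrightarrow n,\ 0\leftrightarrow z)\le\sum_v\tau(0,v)\,\tau(z,v)\,\tau(v,n).\tag{4.4}$$

Let $z_1\le0$. By (2.2), both $\tau(0,v)$ and $\tau(z,v)$ are at most $e^{-tv_1}$. With (4.1), this gives

$$\tau(0,v)\tau(z,v)\le e^{-tv_1}\sqrt{\tau(0,v)\tau(z,v)}\le Ce^{-tv_1}e^{-2a|v|-2a|z|}.$$

Sum over such $z$ with $|z|\ge R$. The overhang at $n$ obeys the same bound, by reflection. This proves the first inequality. The second follows from (2.2). ∎

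## 5. The lower differential inequality: item 3

We first show that sideways displacement is cheap in the homogeneous model.

**Lemma 7.** *There are $t_0\in(0,m)$ and $c>0$ such that for each $y\in\mathbb Z^{d-1}$ some $k\ge0$ satisfies*

$$\tau_p(0,(k,y))\,e^{t_0k}\ge c\,e^{-a|y|}.$$

*Proof.* We claim that there are $k,L\ge1$ with

$$\tau_p(0,ke_1+Le_2)\,e^{mk}>e^{-aL/d}.\tag{5.1}$$

Suppose not. By (2.1) and the lattice symmetries, $\tau_p(0,(k,y))^2$ is at most both $\tau_p(0,2ke_1+2|y|e_2)$ and $G_p(2k)$. So $e^{mk}\tau_p(0,(k,y))$ is at most $e^{-a|y|/d}$, and by (OZ) it tends to $0$ as $k\to\infty$. By dominated convergence,

$$\sigma_k:=\sum_y\tau_p(0,(k,y))<e^{-mk}\qquad\text{for some }k\ge1.$$

Cutting a path at its first visits to $H_k,H_{2k},\dots,H_{jk}$ and using BK gives $G_p(jk)\le\sigma_k^j$ for all $j$. This contradicts the definition of $m$, and proves the claim.

The strict inequality (5.1) persists when $m$ is replaced by a slightly smaller $t_0$. Any transverse position $y$ can be reached by at most $d|y|/L$ steps of the form $ke_1\pm Le_i$ with $i\ge2$, and at most $dL$ transverse unit steps. Now (2.1) gives the lemma with $c=p^{dL}$. ∎

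**Proposition 8.** *If $p\le r\le s\le\bar s$ and $\xi(s)>t_0$, then*

$$\frac1{\chi_r(\xi(s))}\ge c\,(s-r).\tag{5.2}$$

*Proof.* Let $t_0\le t<\xi(s)$ and write $\chi=\chi_s(t)$. The sum $\sum_{n\in\mathbb Z}\tau_s(v,n)e^{t(n-v_1)}$ depends on $v$ only through $v^\perp$; call it $h(v^\perp)$. With $k$ as in Lemma 7, the inequalities (2.1) and $\tau_s\ge\tau_p$ give

$$\chi\ge\tau_s(0,(k,y))\,e^{tk}\,h(y)\ge c\,e^{-a|y|}h(y).$$

So summing the first inequality of (4.3) over $n$ yields

$$\sum_{n\ge0}e^{tn}\,\mathbb P_s(0\leftrightarrow n,\ \rho\ge R)\le Ce^{-aR}\chi.$$

Fix $R$, independent of $s$ and $t$, such that the right side is at most $\chi/4$. Since $\sum_{n\ge0}G(n)e^{tn}\ge\chi/2$, the clusters with $\rho\le R$ contribute at least $\chi/4$. Lemma 5, summed over $i$, gives

$$\sum_{n\ge1}b(n)e^{tn}\ge c\,\chi.\tag{5.3}$$

If $\mathcal C$ is a bridge of length $n$ with a break at $k\in(0,n)$, then $\{k,k+1\}$ is pivotal for $\{0\leftrightarrow n\}$. Write $D$ for the lower right derivative in $s$. By monotonicity, we get a lower bound on $DG_s(n)$ by raising the parameter only on the axis edges in $[0,n]$. Russo's formula then gives

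$$DG_s(n)\ge\pi_0\sum_{0<k<n}b(k)\,b(n-k).$$

By Fatou's lemma and (5.3), $D\chi\ge c\chi^2$.

The same bound holds at every parameter in $[r,s]$, because $\xi>t$ there. By Proposition 4, $1/\chi$ is absolutely continuous in the parameter, so we may integrate:

$$\frac1{\chi_r(t)}\ge\frac1{\chi_r(t)}-\frac1{\chi_s(t)}\ge c\,(s-r).$$

Let $t\uparrow\xi(s)$. ∎

**Proof of item 3.** Let $d=2$ or $3$. By (OZ), $\chi_p(m)=\infty$ and, as $u\downarrow0$,

$$\chi_p(m-u)\asymp\sum_{n\ge1}n^{-(d-1)/2}e^{-un}\asymp\begin{cases}u^{-1/2},&d=2,\\ \log(1/u),&d=3.\end{cases}\tag{5.4}$$

For $s>p$ close to $p$ we have $\xi(s)>t_0$, by continuity. Then (5.2) with $r=p$ shows that $\chi_p(\xi(s))<\infty$, so $\xi(s)<m$. Hence $s_c=p$. Now (3.1) and (5.2) together say that

$$\chi_p(\xi(s))\asymp\frac1{s-p}.$$

Inserting $u=m-\xi(s)$ in (5.4) gives the stated bounds. ∎

## 6. The pinned phase: items 2 and 5

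Item 5 is trivial for $s=1$. Fix $s\in(s_c,1)$, take $\bar s\ge s$, and write $\xi=\xi(s)\in(0,m)$. In this section constants may depend on $s$.

**Proposition 9 (mass gap).** *There is $\nu>0$ such that, for all $n\ge1$,*

$$\mathbb P_s(0\leftrightarrow n,\ B=0)\le Ce^{-(\xi+\nu)n}.$$

*Proof.* For a subgraph $A$ of $\mathbb Z^d$, let

$$N(A)=\#\{k\in\mathbb Z:\ A\text{ has a vertex in }H_k\text{ off the axis}\}.$$

Then $N$ is increasing, and $N(A\cup A')\le N(A)+N(A')$. Let $n\ge0$. On $\{0\leftrightarrow n\}$, an integer in $(0,n)$ is counted by $N(\mathcal C)$ exactly when it is not a break. Hence

$$n-1-B\le N(\mathcal C)\le n+1-B+2\rho.\tag{6.1}$$

Put $\theta=a/8<\xi$ and, for $n\in\mathbb Z$,

$$w(n)=e^{\xi n}\sum_{k\ge0}e^{\theta(k-n)}\,\mathbb P_s\big(0\leftrightarrow n,\ N(\mathcal C)\ge k\big).\tag{6.2}$$

By (6.1), the term $k=n-1$ gives $e^{\xi n}\mathbb P_s(0\leftrightarrow n,\,B=0)\le e^\theta w(n)$ for $n\ge1$. So it suffices to check that $w$ satisfies the hypotheses of Lemma 3.

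*Step 1: $w$ is bounded.* For $n\ge0$ and $j\in\mathbb Z$, put

$$U(n,j)=e^{\xi n}\,\mathbb P_s\big(0\leftrightarrow n,\ N(\mathcal C)\ge n+j\big),$$

so that $w(n)=\sum_{j\ge-n}e^{\theta j}U(n,j)$. By (6.1), the event defining $U(n,j)$ forces

$$2\rho\ge B+j-1.\tag{6.3}$$

Thus (2.2) and Lemma 6 give

$$U(n,j)\le C\min(1,e^{-aj/2}).\tag{6.4}$$

So $w$ is bounded on $n\ge0$. Also $w(-n)=e^{-2(\xi-\theta)n}w(n)\le w(n)$ for $n\ge0$.

*Step 2: $w(n)\to0$ as $n\to+\infty$.* Fix $j$ and $R\ge1$, and split according to whether $\rho\le R$. By (6.3) and Lemmas 5 and 6,

$$U(n,j)\le Ce^{-aR}+C_R\sum_{0\le i\le2R+1-j}e^{\xi n}f^{*(i+1)}(n+2R+2).$$

Since $\hat f(\xi)\le1$, each term of this finite sum is summable in $n$, and so tends to $0$. Letting $n\to\infty$ and then $R\to\infty$ shows that $U(n,j)\to0$. By (6.4) and dominated convergence, $w(n)\to0$.

*Step 3: the convolution inequality.* Let $0\le L<n$, and suppose that $0\leftrightarrow n$ and $N(\mathcal C)\ge k$. Take a spanning tree $T$ of $\mathcal C$. Its path from $0$ to $n$ contains a jump from some $x\le L$ to some $y>L$.

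Cut this path at $x$ and $y$ into three parts, and attach each remaining branch of $T$ to one part containing its root. We obtain edge-disjoint open trees $T_1,T_2,T_3$ with union $T$. Here $T_1$ contains $0$ and $x$, $T_2$ contains the jump, and $T_3$ contains $y$ and $n$.

By subadditivity, $k=k_1+k_2+k_3$ for some integers $0\le k_i\le N(T_i)$. Write $\mathcal C_x$ for the cluster of $x$. The three trees witness the disjoint occurrence of the increasing events

$$\{0\leftrightarrow x,\ N(\mathcal C_0)\ge k_1\},\quad\{\text{a jump joins }x\text{ to }y,\ N(\mathcal C_x)\ge k_2\},\quad\{y\leftrightarrow n,\ N(\mathcal C_y)\ge k_3\}.$$

Apply BK and sum over $x,y,k_1,k_2,k_3$. This gives

$$w(n)\le\sum_{x\le L<y}w(x)\,\tilde w(y-x)\,w(n-y),$$

where $\tilde w(\ell)$ is defined as in (6.2), with "a jump joins $0$ to $\ell$" in place of "$0\leftrightarrow\ell$".

After multiplication by $e^{\xi\ell}$, the $k$-th probability in $\tilde w(\ell)$ is at most $U(\ell,k-\ell)$. By (2.3) it is also at most $e^{-(m-\xi)\ell}/p$. The geometric mean of these bounds, together with (6.4), gives

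$$\tilde w(\ell)\le Ce^{-(m-\xi)\ell/2}\sum_{j\in\mathbb Z}e^{\theta j}\min(1,e^{-aj/4})\le Ce^{-(m-\xi)\ell/2}.$$

Since $\xi<m$, Lemma 3 applies. ∎

**Proof of item 5.** For $n\ge1$, let $g(n)$ be the total weight of the animals that contain $0$ and $n$ and have no break in $(0,n)$. Let $g_+(n)$ be the total weight of those among them that end at $n$. By Proposition 9,

$$f(n)\le g_+(n)\le g(n)\le Ce^{-(\xi+\nu)n}.\tag{6.5}$$

Cutting $\mathcal C$ at its first and last break in $(0,n)$, and reflecting the last piece, gives

$$G(n)/\pi_0=g(n)+(g_+*b*g_+)(n)\qquad(n\ge1).\tag{6.6}$$

If $\hat f(\xi)<1$, then by (4.2) and (6.5) the sums $\hat g(t)$, $\hat g_+(t)$ and $\hat b(t)$ would be finite for some $t>\xi$. So would $\sum_{n\ge1}G(n)e^{tn}$, which is impossible. Hence

$$\hat f(\xi)=1.\tag{6.7}$$

Thus $f(n)e^{\xi n}$ is a probability distribution on the positive integers. It has finite mean $\hat f'(\xi)$, and $f(1)>0$. By the renewal theorem, $b(n)e^{\xi n}\to1/\hat f'(\xi)$. Dominated convergence in (6.6) gives

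$$e^{\xi n}G(n)\longrightarrow\frac{\pi_0\,\hat g_+(\xi)^2}{\hat f'(\xi)}\in(0,\infty).\qquad∎$$

**End of the proof of item 2.** In the weight of a bridge of length $n$, the factors from the edges $\{-1,0\}$ and $\{n,n+1\}$ cancel the factor $(1-s)^2$ of $\pi_0$. Only the $n$ axis edges in $[0,n]$ remain. So, showing the dependence on $s$,

$$f_s(n)=\sum_{i+j\le n}c_{n,i,j}\,s^i(1-s)^j,$$

with coefficients $c_{n,i,j}\ge0$ that do not depend on $s$. For complex $z$ with $|z-s|\le\delta\min(s,1-s)$, it follows that $|f_z(n)|\le(1+\delta)^nf_s(n)$.

By (6.5), the function $\Phi(z,t)=\sum_nf_z(n)e^{tn}$ is therefore holomorphic near $(s,\xi(s))$. Moreover $\partial_t\Phi(s,\xi(s))>0$. Equation (6.7) holds at every parameter in $(s_c,1)$, so $\Phi(r,\xi(r))=1$ for real $r$ near $s$. Since $\xi$ is continuous, the implicit function theorem shows that it is analytic near $s$.

Finally, $\xi$ is positive on $(s_c,1)$ and tends to $0$ at $1$, so it is not constant there. A nonconstant, nonincreasing analytic function on an interval is strictly decreasing. This completes the proof of Theorem 1. ∎

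## 7. Dimensions $d\ge4$: proof of Theorem 2

Let $\gamma=(d-1)/2>1$ and

$$S(u)=\sum_{n\ge1}n^{-\gamma}(1-e^{-un}).$$

As $u\downarrow0$, $S(u)$ is of order $\sqrt u$ for $d=4$, of order $u\log(1/u)$ for $d=5$, and of order $u$ for $d\ge6$.

By (3.1) and (5.2) with $r=s_c$, we have $s-s_c\asymp1/\chi_{s_c}(\xi(s))$ as $s\downarrow s_c$. So it suffices to prove that

$$1/\chi_{s_c}(m-u)\asymp S(u)\qquad(u\downarrow0).$$

Below, $G,J,\chi,f,b$ without a subscript refer to the parameter $s_c$.

**Upper bound.** Since $\chi_s(m)=\infty$ for $s>s_c$, Proposition 4 gives $\chi(m)=\infty$. Summing (2.4) over $0\le L<n$ gives

$$nG(n)\le\sum_{x<y}G(x)\,(y-x)J(y-x)\,G(n-y),$$

which also holds trivially for $n\le0$. Hence $\chi'(t)/\chi(t)^2\le\sum_{j\ge1}jJ(j)e^{tj}$ for $t<m$. Integrate from $m-u$ to $m$ and use (2.3) and (OZ):

$$\frac1{\chi(m-u)}\le\sum_{j\ge1}J(j)e^{mj}(1-e^{-uj})\le C\,S(u).$$

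**Lower bound.** Given $v$, take $k$ from Lemma 7 with $y=v^\perp$. By (2.1) and symmetry, $\tau_p(0,v)\,\tau_p(0,(k,v^\perp))\le G_p(|v_1|+k)$. So (OZ) gives

$$\tau_p(0,v)\le Ce^{a|v^\perp|}(1+|v_1|)^{-\gamma}e^{-m|v_1|}.\tag{7.1}$$

Inserting this bound for $\tau_p(v,n)$ in (4.3), with $s=p$ and $t=m$, yields

$$\mathbb P_p(0\leftrightarrow n,\ \rho\ge R)\le Ce^{-aR}\,G_p(n).$$

Let $V$ be the number of axis vertices in $\mathcal C$. By (4.1), $\sum_{z\in\mathbb Z}\tau_p(z,v)\le Ce^{-4a|v^\perp|}$. Sum (4.4) over $z$ on the axis, and use (7.1) and $\gamma>1$:

$$\mathbb E_p[V;\,0\leftrightarrow n]\le Ce^{-mn}\sum_{j\in\mathbb Z}(1+|j|)^{-\gamma}(1+|n-j|)^{-\gamma}\le C\,G_p(n).$$

By Markov's inequality we can therefore fix $R$ such that, for all $n\ge1$,

$$\mathbb P_p(0\leftrightarrow n,\ \rho\le R,\ V\le R)\ge\tfrac12G_p(n).$$

A cluster with $V\le R$ has at most $R$ breaks and touches at most $2R$ axis edges. Changing the axis parameter from $p$ to $s_c$ multiplies its probability by at least $(1-s_c)^{2R}$. So Lemma 5 at $s_c$ gives

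$$n^{-\gamma}e^{-mn}\le C\sum_{i=1}^{R+1}f^{*i}(n+2R+2).$$

Multiply by $e^{mn}(1-e^{-un})$, which is increasing in $n$, and sum over $n$. By (4.2) and (5.3), for small $u>0$,

$$S(u)\le C\sum_{i=1}^{R+1}\Big(\hat f(m)^i-\hat f(m-u)^i\Big)\le C\big(1-\hat f(m-u)\big)=\frac C{\hat b(m-u)}\le\frac C{\chi(m-u)}.\qquad∎$$
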